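\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\M{\mathbb{M}}
\def\ga{\gamma}
\def\eps{\varepsilon}
\def\Bo{\tilde{\mathcal{B}}}
\def\Au{\tilde{\mathcal{A}}^u_{\M}}
\def\At{\tilde{\mathcal{A}}_{\M}}
\def\T{\mathcal{T}}
\def\db{\bar\partial}

\begin{document}

\title{The Borel--Ritt theorem in Carleman ultraholomorphic classes\\ on simply connected domains via Green functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every weight sequence and every simply connected domain of the Riemann surface of the logarithm, we characterize the surjectivity of the Borel map for uniform asymptotic expansions. The criterion is a bound for a series of integrals of the Green function from which the largest term has been removed. With that term kept, the same bound characterizes the existence of optimal flat functions, and the two properties can differ. They agree, also for non-uniform asymptotics and with families of flat functions, in every open subset of a sector. Sharp geometric criteria follow for cusps and for domains of infinite opening.
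\end{abstract}

\section{Introduction}

Let $G$ be an open set in the Riemann surface of the logarithm which approaches the origin, and let $\M=(M_n)_{n\in\N_0}$ be a weight sequence, that is, one whose quotients $m_n=M_{n+1}/M_n$ increase to infinity. The class $\Au(G)$ is formed by the holomorphic functions with an asymptotic expansion at $0$ whose $n$-th remainder is bounded by $CA^nM_n|z|^n$ throughout $G$. If the constants may change along an exhaustion of $G$, one obtains the classes with non-uniform asymptotics. The Borel map $\Bo$ sends a function to its expansion. Watson's problem asks when $\Bo$ is injective, and the Borel--Ritt problem asks when its range contains every series with coefficients $O(A^nM_n)$.

The second problem has been studied in sectors $S_\ga$ of opening $\pi\ga$. After the work of J.~Schmets and M.~Valdivia~\cite{SV}, V.~Thilliez~\cite{Th} proved surjectivity for strongly regular $\M$ when $\ga$ is less than an index $\ga(\M)$. For strongly regular sequences associated with a proximate order, J.~Sanz~\cite{Sanz} constructed flat functions in the sector of critical opening $\pi\omega(\M)$, and deduced that $\Bo$ is onto for non-uniform asymptotics exactly when $\ga\le\omega(\M)$. J.~Jim\'enez-Garrido, J.~Sanz and G.~Schindl~\cite{JSS19,JSS21}, relying in the second paper on a theorem of A.~Debrouwere~\cite{De}, showed that surjectivity holds for $\ga<\ga(\M)$ and fails for $\ga>\ga(\M)$ whenever $\M$ is derivation closed. Together with I.~Miguel-Cantero~\cite{JMSS}, they gave a constructive proof based on optimal flat functions. To our knowledge, the same authors have later relaxed derivation closedness to a condition of ``shifted moments'', and the setting has remained that of sectors.

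Watson's problem and its variants, in contrast, have long been treated in general regions, see S.~Mandelbrojt and G.~R.~MacLane~\cite{MM}, R.~S.~Yulmukhametov~\cite{Yu} and~\cite{NTY}. There is good reason to do the same with the Borel--Ritt problem. For a slowly growing sequence such as $m_n=\log(n+e)$ every sector is too wide, while for the $q$-Gevrey sequence $(q^{n^2})_n$ every sector is narrow enough. In neither case do sectors show where the theorem stops being true.

Our main result, Theorem~\ref{main}, solves the problem in $\Au(G)$ for every weight sequence and every simply connected $G$. The boundary may be arbitrary, and $\arg z$ need not be bounded in $G$. Let $g$ be the Green function of $G$ and $h_{\M}(t)=\inf_nM_nt^n$. Then $\Bo$ is surjective if, and only if, for every $B\ge1$ there exist $A\ge B$ and $C$ such that
\begin{equation}\label{intro}
\sideset{}{^*}\sum_{j\ge0}\ \frac1{2\pi}\int_{\{w\in G:\ |w|=1/(Am_j)\}}g(z,w)\,d\arg w\ \le\ \log\frac{h_{\M}(A|z|)}{h_{\M}(B|z|)}+C,\qquad z\in G,
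\end{equation}
where the star means that \emph{the largest term of the series is left out}. In that case $\Bo$ has linear continuous right inverses on each space of series of fixed type.

Without the star, (\ref{intro}) expresses the existence of optimal flat functions (Theorem~\ref{flat}), which are the tool in \cite{Th,Sanz,JMSS}. The star can be dropped for derivation closed sequences (Corollary~\ref{dc}), but not in general. For $M_n=q^{n^4}$ and a domain bounded near $0$ by the curves $|\arg z|=\frac\pi2\log^\alpha(1/|z|)$, optimal flat functions exist precisely for $\alpha\le1/3$, whereas $\Bo$ is onto precisely for $\alpha<2/3$. Section~\ref{sectgeom} turns (\ref{intro}) into explicit conditions. For instance, the $q$-Gevrey Borel--Ritt theorem holds in a simply connected $G\subset\{|z|<1\}$ if, and only if, the distance from $\log z$ to the boundary of $\log G$ is $O(\sqrt{1+\log(1/|z|)})$.

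Theorem~\ref{sector} deals with non-uniform asymptotics as well. For every weight sequence and every open subset of a sector, it shows that surjectivity is equivalent to the existence of suitable families of flat functions. The generalized Borel--Ritt--Gevrey theorem of~\cite{Sanz} is a particular case, once the flat functions built there are inserted.

In place of Laplace-like transforms we use holomorphic cut-off functions, which come from L.~Carleson's corona theorem and from $\db$-equations. Several ingredients are borrowed. Correcting a smooth solution by means of $\db$ is the scheme of L.~H\"ormander~\cite{Ho}, and it is related to E.~M.~Dyn'kin's pseudoanalytic extensions~\cite{Dy}. Cauchy kernels multiplied by a holomorphic factor that depends on the pole appear in P.~Jones~\cite{Jo}. Harmonic extensions of the weight are used for Borel-type theorems in~\cite{MT,JMSS}.

\section{Preliminaries}

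\subsection{Notation}
We identify the Riemann surface of the logarithm $\mathcal{R}$ with $\C$ through
$$\zeta=x+iy=-\log z,\qquad\text{so that}\quad x=\log(1/|z|).$$
The letters $z,\zeta,x,y$ always refer to the same point. Distances, the area element $d^2\xi$ and the operator $\db$ are those of the $\zeta$-plane, and $\delta(z)$ is the distance from $z$ to the boundary of the open set under study. We put $S_\ga=\{|y|<\pi\ga/2\}$ and $s^+=\max(s,0)$. Positive constants $A,B$ are tied to $a=\log A$ and $b=\log B$.

\subsection{Weight sequences and associated functions}
Throughout, $\M$ is a \emph{weight sequence}: $M_0=1$, and $m_p=M_{p+1}/M_p$ is nondecreasing and tends to infinity. We write
$$\mu_j=\log m_j,\qquad \nu(x)=\#\{j:\mu_j\le x\},\qquad\varphi(x)=\sum_{j\ge0}(x-\mu_j)^+.$$
Since $M_n(A|z|)^n=\exp(-\sum_{j<n}(x-a-\mu_j))$, we have $h_{\M}(A|z|)=e^{-\varphi(x-a)}$. Moreover,
\begin{equation}\label{conv}
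(a-b)\,\nu(x-a)\le\varphi(x-b)-\varphi(x-a)\le(a-b)\,\nu(x-b),\qquad a\ge b.
\end{equation}
The sequence is \emph{derivation closed} if $m_p\le C^{p+1}$ for some $C$. Thilliez's index satisfies (see \cite[Sect.~3]{JSS21})
\begin{equation}\label{index}
\ga<\ga(\M)\iff\sum_{j\ge p}m_j^{-1/\ga}=O\big((p+1)m_p^{-1/\ga}\big).
\end{equation}
We call $\M$ \emph{strongly regular} if $\ga(\M)>0$ and $M_{p+n}\le C^{p+n}M_pM_n$. Such a sequence is derivation closed, and for some $C$ (see \cite{Th,JMSS})
\begin{equation}\label{sr}
2\varphi(x)\le\varphi(x+C),\qquad\varphi(x+1)\le C(1+\varphi(x)).
\end{equation}

\subsection{Asymptotic expansions and ultraholomorphic classes}
An \emph{exhaustion} of an open set $G\subset\mathcal{R}$ is a nondecreasing sequence $\T=(T_k)_{k\ge1}$ of open sets with union $G$ and $\inf_{T_1}|z|=0$.

\begin{defi}
A holomorphic function $f$ in $G$ belongs to $\At(G,\T)$ if there is a series $\hat f=\sum c_pz^p$ such that for every $k$, and some $A_k>0$,
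$$\|f\|_{k,A_k}:=\sup_{n\ge0,\ z\in T_k}\frac{|f(z)-\sum_{p<n}c_pz^p|}{M_n(A_k|z|)^n}<\infty.$$
A family of such functions is \emph{bounded} if for every $k$ there is $A_k$ such that $\|\cdot\|_{k,A_k}$ is bounded on the family.
\end{defi}

The choice $T_k=G$ gives $\Au(G)$. If $G=S_\ga$ and the $T_k$ are bounded proper subsectors, we obtain the class $\At(S_\ga)$ of~\cite{Sanz}.

Let $\C[[z]]_{\M,B}$ be the Banach space of series with $\sup_p|c_p|/(B^pM_p)<\infty$, and $\C[[z]]_{\M}$ the union of these spaces. The series $\hat f$ is unique and lies in $\C[[z]]_{\M}$, so the \emph{Borel map} $\Bo f=\hat f$ is well defined. We say $\Bo$ \emph{admits right inverses} if on every $\C[[z]]_{\M,B}$ it has a linear right inverse which maps the unit ball to a bounded family. A function $f$ is \emph{flat} if $\Bo f=0$. This amounts to estimates $|f(z)|\le C_kh_{\M}(A_k|z|)$ on $T_k$.

\subsection{Green functions}
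Let $G$ be a domain with a Green function $g$, normalized so that $g(\zeta,\xi)+\log|\zeta-\xi|$ is bounded near the pole. For $t,a\in\R$ we set
$$W_t(z)=\frac1{2\pi}\int_{\{s:\ t+is\in G\}}g(\zeta,t+is)\,ds,\qquad
\Gamma_a=\sum_{j\ge0}W_{\mu_j+a},\qquad\Gamma^*_a=\inf_{i\ge0}\sum_{j\ne i}W_{\mu_j+a}.$$
Thus $\Gamma_a^*$ is the left-hand side of (\ref{intro}). When the series converges the infimum is attained, and we speak of the \emph{omitted index} $i$, which depends on $z$.

\begin{lemma}\label{green}
\begin{itemize}
\item[(i)] Let $(t_j)$ be a finite sequence, or one tending to $+\infty$. The function $\sum(x-t_j)^+$ has a harmonic majorant in $G$ if, and only if, $\sum W_{t_j}$ is finite at some point. The least such majorant is then $H=\sum\big((x-t_j)^++W_{t_j}\big)$. If $\psi\not\equiv-\infty$ is subharmonic and $\psi+\sum(x-t_j)^+\le0$, then $H$ is finite and $\psi+H\le0$.
\item[(ii)] If one $W_t$ is finite, so are all of them. In that case
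$$P_t=(t-x)^++W_t\qquad\text{and}\qquad Q_t=(x-t)^++W_t$$
are nonnegative harmonic functions, $P_t$ is nondecreasing in $t$, and $Q_t$ is nonincreasing in $t$. The map $t\mapsto W_t(z)$ is $1$-Lipschitz, nondecreasing for $t\le x$ and nonincreasing for $t\ge x$.
\item[(iii)] $W_x(z)\ge\delta(z)/\pi$.
\end{itemize}
\end{lemma}

\begin{proof}
The Laplacian of $(x-t)^+$, and also of $(t-x)^+$, is arc length on the line $x=t$. So $W_t$ is the Green potential of their Riesz measure, and (i) follows from the Riesz decomposition theorem \cite[Ch.~4]{AG}. For its last assertion, recall that a nonpositive subharmonic function is at most minus the potential of its Riesz measure.

The functions $(x-t)^+$ differ from one another by bounded functions, which gives the first claim in (ii). Now $P_t$ and $Q_t$ are the least harmonic majorants of $(t-x)^+$ and $(x-t)^+$, so they inherit the monotonicity in $t$. For $s<t$ this means
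$$W_s-W_t\le(t-x)^+-(s-x)^+,\qquad W_t-W_s\le(x-s)^+-(x-t)^+,$$
and (ii) follows. Finally, comparison with the disc of center $\zeta$ and radius $\delta$ gives $W_x\ge\frac1{2\pi}\int_{-\delta}^\delta\log(\delta/|s|)\,ds=\delta/\pi$.
\end{proof}

From now on, a \emph{simply connected domain} is understood to satisfy $G\ne\mathcal{R}$ and $\inf_G|z|=0$. In such a domain $g=\log\coth(\rho/2)$, where $\rho$ is the hyperbolic distance, whose density lies between $1/(2\delta)$ and $2/\delta$; see \cite[Ch.~I]{GM}.

\section{Quasianalyticity and flat functions via Green functions}

\begin{defi}
We say $G$ \emph{carries optimal flat functions} if for every $B\ge1$ there is a flat $E\in\Au(G)$ with $|E(z)|\ge h_{\M}(B|z|)$ in $G$.
\end{defi}

In a sector one value of $B$ suffices, by dilation, and this is essentially the notion used in \cite{Th,JMSS}. Part (a) of the next result is the classical harmonic majorant form of Watson's lemma.

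\begin{theo}\label{flat}
Let $G$ be a simply connected domain.
\begin{itemize}
\item[(a)] $\Au(G)$ contains nontrivial flat functions if, and only if, $\Gamma_a$ is finite for some $a$.
\item[(b)] $G$ carries optimal flat functions if, and only if, for every $b\ge0$ there are $a\ge b$ and $C$ with
$\Gamma_a(z)\le\varphi(x-b)-\varphi(x-a)+C$ in $G$.
\end{itemize}
\end{theo}

\begin{proof}
If $\Gamma_a$ is finite, then $\varphi(x-a)+\Gamma_a$ is harmonic. So there is a holomorphic function $E_a$ with
\begin{equation}\label{Ea}
|E_a(z)|=h_{\M}(A|z|)\,e^{-\Gamma_a(z)},
\end{equation}
and it is flat. Under the inequality in (b), $|e^CE_a|\ge h_{\M}(B|z|)$. Conversely, suppose $E\not\equiv0$ and $|E|\le e^Ch_{\M}(A|z|)$, where $A$ may be taken as large as we wish. Lemma~\ref{green}.(i) with $\psi=\log|E|-C$ yields $\Gamma_a\le C-\log|E|-\varphi(x-a)$. This gives both remaining implications.
\end{proof}

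\section{Lifting of monomials. Open subsets of a sector}

Here $G$ is any open set with an exhaustion $\T$, and $\Bo$ is defined on $\At(G,\T)$.

\begin{prop}\label{mono}
The following statements are equivalent:
\begin{itemize}
\item[(i)] $\Bo$ is surjective.
\item[(ii)] For every $B>0$ (equivalently, for all large $B$) there is a bounded family $(f_p)_{p\ge0}$ with $\Bo f_p=M_p(Bz)^p$.
\item[(iii)] $\Bo$ admits right inverses.
\end{itemize}
\end{prop}

\begin{proof}
(i)$\implies$(ii) Give $\Omega=\{0,1\}^{\N_0}$ its product topology and the coin-tossing measure. Let $\Omega(n_1,\dots,n_k)$ be the set of $\eps\in\Omega$ such that $\sum\eps_pM_p(Bz)^p=\Bo f$ for some $f$ with $\|f\|_{i,n_i}\le n_i$, $1\le i\le k$. As $n_k\to\infty$ these sets increase to $\Omega(n_1,\dots,n_{k-1})$, or to $\Omega$ if $k=1$. Outer measure is continuous along increasing unions, so we may choose $n_1,n_2,\dots$ in such a way that every $\Omega(n_1,\dots,n_k)$ has outer measure greater than $3/4$. The intersection $\Omega^*$ of their closures has measure at least $3/4$.

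If $\eps\in\Omega^*$, approximate it by elements of $\Omega(n_1,\dots,n_k)$, $k\to\infty$, and apply Montel's theorem to the corresponding functions. In the limit we obtain $f$ with $\Bo f=\sum\eps_pM_p(Bz)^p$ and $\|f\|_{k,n_k}\le n_k$ for all $k$. Changing the $p$-th coordinate preserves the measure, so $\Omega^*$ contains two points which differ in that coordinate only. The difference of their functions, in the right order, is the desired $f_p$.

(ii)$\implies$(iii) Take the family for $2B$, and send $\sum c_pz^p\in\C[[z]]_{\M,B}$ to $\sum c_p(2B)^{-p}M_p^{-1}f_p$. For a series in the unit ball the coefficient of $f_p$ is at most $2^{-p}$ in modulus, so the estimates for the remainders can be summed. The implication (iii)$\implies$(i) is clear.
\end{proof}

Surjectivity produces a holomorphic partition of unity. We write $\pi_p(t)=M_pt^p\min(1,m_pt)$, which is the smaller of $M_pt^p$ and $M_{p+1}t^{p+1}$.

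\begin{lemma}\label{partition}
Suppose $\Bo$ is surjective, and let $B>0$. There are holomorphic functions $\eta_p$ in $G$, and constants $A_k\ge2B$ and $C_k$, such that
\begin{equation}\label{eta1}
|\eta_p(z)|\,\pi_p(2B|z|)\le C_kh_{\M}(A_k|z|),\qquad z\in T_k,\ p\ge0,
\end{equation}
and for every $z\in G$ there is $p$ with
\begin{equation}\label{eta2}
|\eta_p(z)|\,\pi_p(2B|z|)\ge\tfrac12h_{\M}(B|z|).
\end{equation}
\end{lemma}

\begin{proof}
Take the family $(f_p)$ of Proposition~\ref{mono} for $2B$. We may assume $f_0=1$ and $\|f_p\|_{k,A_k}\le C'_k$, with $A_k\ge2B$ and $C'_k\ge1$. Put $K_p=f_p/(M_p(2Bz)^p)$ and $\eta_p=K_p-K_{p+1}$. For $i\in\{p,p+1\}$ and $z\in T_k$ we have
\begin{align*}
\pi_p(2B|z|)\,|K_i|&\le C_k'M_n(A_k|z|)^n,\qquad n\le i,\\
\pi_p(2B|z|)\,|1-K_i|&\le2C_k'M_n(A_k|z|)^n,\qquad n\ge i.
\end{align*}
Using the first line for $n\le p$ and the second for $n>p$, we get (\ref{eta1}) with $C_k=4C_k'$.

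The $f_p$ are bounded at each point and $M_p^{1/p}\to\infty$, so $K_p\to0$ pointwise and $\sum\eta_p=1$. Hence at each point $|\eta_p|\ge2^{-p-1}$ for some $p$. Since $2^{-p}\pi_p(2t)\ge\pi_p(t)\ge h_{\M}(t)$, (\ref{eta2}) follows.
\end{proof}

In the opposite direction, lifting a monomial is a $\db$-problem with data on a strip.

\begin{lemma}\label{glue}
Given $B>0$ and $p\ge0$, let $\Sigma=\{z\in G:0<x-b-\mu_p<1\}$. There is a smooth function $F$ such that $\db F=0$ off $\Sigma$ and $|\db F|\le h_{\M}(eB|z|)$, with the following property. If $\db u=\db F$ in the sense of distributions, and $|u|\le C_kh_{\M}(A_k|z|)$ on $T_k$ with $A_k\ge eB$, then the holomorphic function $f=F-u$ satisfies on $T_k$
\begin{align*}
|f|&\le(1+C_k)M_n(A_k|z|)^n,\qquad n\le p,\\
|f-M_p(Bz)^p|&\le(1+C_k)M_n(A_k|z|)^n,\qquad n\ge p.
\end{align*}
\end{lemma}

\begin{proof}
Let $\chi$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, with $0\le\chi'\le2$. Put $F=M_p(Bz)^p\chi(x-b-\mu_p)$. Where $x-b-\mu_p>0$ we have $m_pB|z|<1$, so $M_p(B|z|)^p\le M_n(B|z|)^n$ for $n\le p$. Where $x-b-\mu_p<1$ we have $m_peB|z|>1$, so $M_p(B|z|)^p\le M_n(eB|z|)^n$ for $n\ge p$. Both estimates hold on $\Sigma$, and all the claims follow.
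\end{proof}

We call $\T$ \emph{proper} if for every $k$ there is $\eps>0$ such that the $\eps$-neighborhood of $T_k$ lies in some $T_l$. This is the case for the exhaustion defining $\At(S_\ga)$.

\begin{theo}\label{sector}
Let $\M$ be a weight sequence, and $G$ an open subset of a sector $S_\ga$ with an exhaustion $\T$. The following are equivalent:
\begin{itemize}
\item[(i)] $\Bo:\At(G,\T)\to\C[[z]]_{\M}$ is surjective.
\item[(ii)] For every $B>0$ there is a bounded family $\mathcal{F}$ of flat functions with $\sup_{E\in\mathcal{F}}|E(z)|\ge h_{\M}(B|z|)$ in $G$.
\end{itemize}
If $\T$ is proper, they are also equivalent to:
\begin{itemize}
\item[(iii)] For every $B>0$ there is a subharmonic function $\psi$ such that $e^{\psi}\ge h_{\M}(B|z|)$ in $G$ and, for suitable constants, $e^\psi\le C_kh_{\M}(A_k|z|)$ in each $T_k$.
\end{itemize}
\end{theo}

\begin{proof}
(i)$\implies$(ii) The function $v=(2Bm_pz)^{-1/\ga}$ has positive real part, so $\max(1,|v|)\le|1+v|\le2\max(1,|v|)$. Therefore $\Pi_p=M_p(2Bz)^p(1+v)^{-\ga}$ satisfies $2^{-\ga}\pi_p(2B|z|)\le|\Pi_p|\le\pi_p(2B|z|)$. By Lemma~\ref{partition}, the functions $2^{\ga+1}\eta_p\Pi_p$ form the required family.

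(ii)$\implies$(i) Let $B\ge1/m_0$ and $p\ge0$, take $F$ and $\Sigma$ from Lemma~\ref{glue}, and let $\mathcal{F}$ correspond to $eB$. Split $\Sigma$ into countably many Borel sets $\Sigma_i$, on each of which some $E^i\in\mathcal{F}$ satisfies $|E^i|>\frac12h_{\M}(eB|z|)$. Set
$$u(\zeta)=\sum_i\frac{E^i(\zeta)}{\pi}\int_{\Sigma_i}\frac{\db F(\xi)}{E^i(\xi)}\,\frac{d^2\xi}{\zeta-\xi}.$$
The area of $\Sigma$ is at most $\pi\ga$, so $\int_\Sigma|\zeta-\xi|^{-1}d^2\xi\le2\pi\sqrt\ga$. Hence the series converges boundedly on compact sets, $\db u=\db F$, and $|u|\le4\sqrt\ga\sup_{\mathcal{F}}|E|$. This bound does not depend on $p$, and Lemma~\ref{glue} and Proposition~\ref{mono} give (i). Note that $\Sigma\subset\{|z|<1\}$, so the lower bound in (ii) has been used only for $|z|<1$.

(ii)$\implies$(iii) Take the upper semicontinuous regularization of $\sup_{\mathcal{F}}\log|E|$.

(iii)$\implies$(i) Take $F,\Sigma$ as before and $\psi$ corresponding to $eB$, so that $|\db F|\le e^\psi$. Put $\zeta_0=b+\mu_p$ and $\Xi=\cosh((\zeta-\zeta_0)/(2\ga))$. With constants depending only on $\ga$, we have $|\Xi|\le C$ on $\Sigma$ and $1+|\zeta-\zeta_0|^2\le C|\Xi|$ on $S_\ga$. H\"ormander's theorem \cite[Thm.~4.4.2]{Ho} provides $v$ with $\db v=\Xi\,\db F$ and
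$$\int_G|v|^2e^{-2\psi}(1+|\zeta-\zeta_0|^2)^{-2}\le\int_G|\Xi\,\db F|^2e^{-2\psi}\le C.$$
Then $u=v/\Xi$ solves $\db u=\db F$, and $\int_G|u|^2e^{-2\psi}\le C$. For $\zeta\in T_k$ and the disc $D\subset T_l$ of center $\zeta$ and radius $\eps$, the Cauchy--Pompeiu formula gives
$$|u(\zeta)|\le C_\eps\big(\|u\|_{L^2(D)}+\sup_D|\db F|\big)\le C_\eps'\sup_De^\psi\le C_\eps'C_l\,h_{\M}(e^\eps A_l|z|),$$
uniformly in $p$. We conclude as before.
\end{proof}

\begin{rema}
Let $\M$ be as in \cite[Thm.~6.1]{Sanz}, and let $\exp(-V(1/z))$ be the flat function in $\At(S_{\omega(\M)})$ given by \cite[Thm.~4.7 and Rem.~4.8]{Sanz}. The function $V$ is holomorphic in a wider sector, where $V(rw)/V(r)\to w^{1/\omega(\M)}$ locally uniformly, and $V(r)$ is comparable to $\varphi(\log r)$ for large $r$. So $|V(1/z)|\le C(1+\varphi(x))$ for $z\in S_{\omega(\M)}$ with $|z|<1$. By (\ref{sr}), $\exp(-\eps V(1/z))$ is flat for every $\eps>0$, and for small $\eps$ a multiple of it satisfies the lower bound in (ii) for $|z|<1$. Thus $\Bo$ is onto for $\ga\le\omega(\M)$. It is not for $\ga>\omega(\M)$, since there are then no nontrivial flat functions. This is the theorem just quoted.
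\end{rema}

\section{A Borel--Ritt theorem in simply connected domains. Right inverses}

We use the corona theorem with its polynomial bound (\cite{Ca}, see \cite[Ch.~VIII]{Ga}). It is conformally invariant, so it may be stated as follows.

\begin{theo}[Carleson]\label{corona}
There is an absolute constant $N$ with the following property. If $g_1,g_2$ are holomorphic in a simply connected domain, $|g_i|\le1$ and $|g_1|+|g_2|\ge\eps$ with $0<\eps\le1$, then $g_1h_1+g_2h_2=1$ for some holomorphic functions with $|h_i|\le(2/\eps)^N$.
\end{theo}

\begin{theo}[Generalized Borel--Ritt theorem]\label{main}
Let $\M$ be a weight sequence and $G$ a simply connected domain. The following statements are equivalent:
\begin{itemize}
\item[(i)] $\Bo:\Au(G)\to\C[[z]]_{\M}$ is surjective.
\item[(ii)] $\Bo$ admits right inverses.
\item[(iii)] For every $b\ge0$ there exist $a\ge b$ and $C\ge0$ such that
$$\Gamma_a^*(z)\le\varphi(x-b)-\varphi(x-a)+C,\qquad z\in G.$$
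\end{itemize}
\end{theo}

\begin{proof}
Statements (i) and (ii) are equivalent by Proposition~\ref{mono}.

(i)$\implies$(iii) Apply Lemma~\ref{partition} with $T_k=G$, and write $A=A_1$ and $b'=\log(2B)\le a$. Fix $z_0\in G$, and choose $p$ such that (\ref{eta2}) holds at $z_0$. The function $\psi=\log|\eta_p(z)M_p(2Bz)^p|$ is subharmonic, and
$$\psi+\sum_{j\ne p}(x-a-\mu_j)^+=\log\frac{|\eta_p(z)|\,\pi_p(2B|z|)}{h_{\M}(A|z|)}+\big[(x-b'-\mu_p)^+-(x-a-\mu_p)^+\big].$$
The bracket lies in $[0,a-b']$. By (\ref{eta1}), the left-hand side is at most $C'=\log C_1+a-b'$ throughout $G$. By (\ref{eta2}), at $z_0$ it is at least $\varphi(x_0-a)-\varphi(x_0-b)-\log2$. Lemma~\ref{green}.(i), applied to $\psi-C'$, gives
$$\sum_{j\ne p}W_{\mu_j+a}(z_0)\le\varphi(x_0-b)-\varphi(x_0-a)+C'+\log2,$$
and the constants do not depend on $z_0$.

(iii)$\implies$(i) By (iii) and Lemma~\ref{green}.(ii), every $W_t$ is finite, and so is $\Gamma_a$ for each $a$ occurring in (iii). Put
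$$\varphi_p^-(x)=\sum_{j<p}(\mu_j-x)^+,\qquad\varphi_p^+(x)=\sum_{j\ge p}(x-\mu_j)^+.$$
Given $b\ge0$, we look for holomorphic functions $K_p$ and constants $a,C$, independent of $p$, such that
\begin{align}
\log|K_p|&\le C-pb+\sum_{j<p}\min(x-\mu_j,a),\label{K1}\\
\log|1-K_p|&\le C+p(a-b)-\varphi_p^+(x-a).\label{K2}
\end{align}
For $f_p=M_p(Bz)^pK_p$, inequality (\ref{K1}) says exactly that $|f_p|\le e^CM_n(A|z|)^n$ for all $n\le p$. Likewise, (\ref{K2}) says that $|f_p-M_p(Bz)^p|\le e^CM_n(A|z|)^n$ for all $n\ge p$. So Proposition~\ref{mono} will give (i). Both inequalities remain true if $a$ is increased.

\medskip\noindent\emph{Step 1. There are $c\ge1$ and holomorphic functions $R_p$, all independent of $b$, with}
\begin{equation}\label{rough}
\log|R_p|\le c(p+1)-\varphi_p^-(x),\qquad\log|1-R_p|\le c(p+1)-\varphi_p^+(x-c).
\end{equation}
Let $a_0,C_0$ be given by (iii) for $b=0$, and put $t_j=\mu_j+a_0$. The functions
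$$U_p=\sum_{j<p}P_{t_j}\ge\varphi_p^-(x),\qquad V_p=\sum_{j\ge p}Q_{t_j}\ge\varphi_p^+(x-a_0)$$
are nonnegative and harmonic. We claim that, with $c_0=2a_0+C_0$,
\begin{equation}\label{min}
\min(U_p,V_p)\le3c_0(p+1)\quad\text{in }G.
\end{equation}
Fix a point, and let $n=\nu(x)$ and $i$ be the omitted index. By (\ref{conv}), $\Gamma^*_{a_0}\le a_0n+C_0$. We have $P_{t_j}\le a_0+W_{t_j}$ for $j<n$, and $Q_{t_j}=W_{t_j}$ for $j\ge n$. Hence
$$\sum_{j<n,\ j\ne i}P_{t_j}+\sum_{j\ge n,\ j\ne i}Q_{t_j}\le c_0(n+1).$$
It follows that one of $U_n,V_n$ is at most $c_0(n+1)$. Since $P_{t_j}$ is nondecreasing and $Q_{t_j}$ is nonincreasing in $j$, the same bound holds for $V_{n+1}$ and, if $n\ge1$, for $U_{n-1}$. So, for $p>n$ we have $V_p\le V_{n+1}\le c_0(p+1)$, and for $1\le p<n$ we have $U_p\le\frac{p}{n-1}U_{n-1}\le3c_0p$. As $U_0=0$, (\ref{min}) is proved.

Take holomorphic functions with $|g_1|=e^{-U_p}$ and $|g_2|=e^{-V_p}$. Theorem~\ref{corona} applies with $\eps=e^{-3c_0(p+1)}$. Then $R_p=g_1h_1$, for which $1-R_p=g_2h_2$, satisfies (\ref{rough}) with a suitable $c\ge\max(1,a_0)$.

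\medskip
The factor $e^{c(p+1)}$ in (\ref{rough}) will be harmless unless many of the $\mu_j$ lie close together. In that case the omitted term is bounded, as we now show.

\medskip\noindent\emph{Step 2. Given $\beta\ge0$ and $L>0$, there are $a',C'$ with the following property. For every $\ell\ge1$ with $\mu_\ell-\mu_{\lfloor\ell/2\rfloor}\le L$, some holomorphic function $J_\ell$ satisfies (\ref{K1}) and (\ref{K2}) with $\ell,\beta,a',C'$ in place of $p,b,a,C$.}

Let $a'\ge\beta+1$ and $C$ be given by (iii) for $\beta+1$. Let $F$ and $\Sigma=\{z\in G:0<x-\beta-\mu_\ell<1\}$ be as in Lemma~\ref{glue}. On $\Sigma$ we have $\nu(x-\beta-1)\le\ell$, so $\Gamma^*_{a'}\le a'\ell+C$ by (\ref{conv}). For $\lfloor\ell/2\rfloor\le j\le\ell$ we have $|x-\mu_j-a'|\le a'+L$ on $\Sigma$, so $W_{\mu_j+a'}\ge W_x-a'-L$. At least $\ell/2$ of these indices are not omitted. Therefore
$$W_x(z)\le D:=3a'+L+2C,\qquad z\in\Sigma.$$
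By Lemma~\ref{green}, on $\Sigma$ we get $\delta\le\pi D$ and $\Gamma_{a'}\le\Gamma_{a'}^*+D$. The second inequality shows that the flat function $E=E_{a'}$ in (\ref{Ea}) satisfies
$$|E|\ge e^{-C-D}h_{\M}(e^{\beta+1}|z|)\ge e^{-C-D}|\db F|\quad\text{on }\Sigma.$$

The set $\Sigma$ may be unbounded in the $y$ direction, so we need a kernel with additional decay. For $\xi\in G$, let $\phi_\xi$ map $G$ conformally onto the unit disc with $\phi_\xi(\xi)=0$, and put
$$\kappa(\zeta,\xi)=\frac{\phi_\xi(\zeta)}{\phi_\xi'(\xi)(\zeta-\xi)}.$$
This function is continuous on $G\times G$, holomorphic in $\zeta$, and equal to $1$ on the diagonal. Koebe's theorem gives $1/|\phi'_\xi(\xi)|\le4\delta(\xi)$, and Schwarz's lemma gives $|\phi_\xi(\zeta)|\le\min(1,|\zeta-\xi|/\delta(\xi))$. So $|\kappa(\zeta,\xi)|\le4\min(1,\pi D/|\zeta-\xi|)$ for $\xi\in\Sigma$. As $\Sigma$ lies in a strip of width $1$,
$$\int_\Sigma\frac{|\kappa(\zeta,\xi)|}{|\zeta-\xi|}\,d^2\xi\le8\pi+16\pi D,\qquad\zeta\in G.$$
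Consequently,
$$u(\zeta)=\frac{E(\zeta)}\pi\int_\Sigma\frac{\kappa(\zeta,\xi)}{\zeta-\xi}\,\frac{\db F(\xi)}{E(\xi)}\,d^2\xi$$
solves $\db u=\db F$, and $|u|\le(8+16D)e^{C+D}h_{\M}(e^{a'}|z|)$. The constant does not depend on $\ell$. By Lemma~\ref{glue} we may take $J_\ell=(F-u)/(M_\ell(e^\beta z)^\ell)$.

\medskip\noindent\emph{Step 3. Construction of $K_p$.} Apply Step 2 with $L=16(b+2c)$ and $\beta=2(b+c)$, and choose $a=a'+L$.

For $p<4$ take $K_p=R_p$. Since $-\varphi^-_p(x)=\sum_{j<p}\min(x-\mu_j,0)$, both (\ref{K1}) and (\ref{K2}) hold with $C=4c+3b$. For $p\ge4$ put $r=\lfloor p/4\rfloor\ge p/8$ and $\ell=p-r$. We distinguish two cases.

Suppose $\mu_\ell-\mu_r>L$, and take $K_p=R_p^2$. For every $x$, the inequality $|x-\mu_j|\ge L/2$ holds either for all $j\le r$ or for all $j$ with $\ell\le j<p$. Therefore
$$2\varphi_p^-(x)+\sum_{j<p}\min(x-\mu_j,a)=\sum_{j<p}\big((\mu_j-x)^++\min((x-\mu_j)^+,a)\big)\ge\frac{rL}2\ge p(b+2c).$$
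Together with (\ref{rough}), this gives (\ref{K1}) with $C=2c$. Also,
$$|1-K_p|\le|1-R_p|(1+|R_p|)\le2\exp\big(2c(p+1)-\varphi^+_p(x-c)\big),$$
which gives (\ref{K2}) because $a\ge b+2c$.

Suppose now $\mu_\ell-\mu_r\le L$. Since $\lfloor\ell/2\rfloor\ge r$, Step 2 provides $J_\ell$, and we take $K_p=R_pJ_\ell$. We have $\ell\beta\ge p(b+c)$ and $-\varphi_p^-(x)\le\sum_{\ell\le j<p}\min(x-\mu_j,a)$. Adding the bounds for $\log|R_p|$ and $\log|J_\ell|$, we obtain (\ref{K1}) with $C=c+C'$. Finally, $1-K_p=(1-R_p)+R_p(1-J_\ell)$ and $\varphi_\ell^+\ge\varphi_p^+$, so
$$|1-K_p|\le e^{c(p+1)}\big(e^{-\varphi_p^+(x-c)}+e^{C'+pa'-\varphi_p^+(x-a')}\big).$$
This gives (\ref{K2}) because $a\ge a'+b+c$. In all cases the constants are independent of $p$.
\end{proof}

\begin{coro}\label{dc}
Suppose $\mu_{p+1}-\mu_p=O(p+1)$, as happens if $\M$ is derivation closed, and let $G$ be a simply connected domain. Then $\Bo$ is onto in $\Au(G)$ if, and only if, $G$ carries optimal flat functions.
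\end{coro}

\begin{proof}
One implication follows from $\Gamma_a^*\le\Gamma_a$. For the other, let $a,C$ correspond to $b$ in Theorem~\ref{main}.(iii), and $a_0,C_0$ to $0$. We estimate the term omitted in $\Gamma_a^*$. If $x<\mu_0$, then $\Gamma^*_a\le C$ and the terms are nonincreasing in $j$, so each is at most $C+\mu_1-\mu_0$.

Let $x\ge\mu_0$, $n=\nu(x)$ and $\ell=\nu(x-b)$. One of the indices $n,n+1$ is not omitted in $\Gamma^*_{a_0}$, so
$$W_x\le(a_0n+C_0)+a_0+\mu_{n+1}-\mu_{n-1}\le c(n+1),$$
with $c$ independent of $b$. If $n\le2\ell+1$, this gives $W_x\le2c(\ell+1)$. Otherwise, at least $\ell+1$ indices $j\in[\ell,n)$ are not omitted in $\Gamma_a^*$, and they satisfy $|\mu_j+a-x|\le a$. Then $(\ell+1)(W_x-a)\le a\ell+C$, and $W_x\le2a+C$.

In all cases the omitted term is at most $2c\,\nu(x-b)+O(1)$. By (\ref{conv}), $\Gamma_a\le\varphi(x-b+2c)-\varphi(x-a)+O(1)$. As $b$ is arbitrary, Theorem~\ref{flat}.(b) applies.
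\end{proof}

\begin{coro}
Let $\M$ be strongly regular and $G$ a simply connected domain. Then $\Bo$ is onto in $\Au(G)$ if, and only if, $\varphi(x)$ has a harmonic majorant in $G$ which is $O(1+\varphi(x))$.
\end{coro}

\begin{proof}
Let $H_a=\varphi(x-a)+\Gamma_a$, the least harmonic majorant of $\varphi(x-a)$. By Corollary~\ref{dc}, surjectivity means that for every $b\ge0$ there is $a\ge b$ with $H_a\le\varphi(x-b)+O(1)$. If this holds, (\ref{sr}) gives $H_0=O(1+H_a)=O(1+\varphi(x))$. Conversely, given $\eps>0$, (\ref{sr}) shows that $\varphi(x-a)\le\eps\varphi(x)$ for large $a$, and so $H_a\le\eps H_0$. If $H_0=O(1+\varphi(x))$, this is at most $\varphi(x-b)+O(1)$ for small $\eps$.
\end{proof}

\begin{rema}
Logarithmic convexity is not a real restriction in Theorem~\ref{main}. Let $\M$ be any positive sequence with $M_0=1$ and $M_p^{1/p}\to\infty$, and let $(N_p)$ be its logarithmically convex minorant. The proof of Proposition~\ref{mono} does not use convexity, so surjectivity in $\Au(G)$ provides the $f_p$ for $B=1$, with some constants $A,C$. For large $p$ choose $z\in G$ with $A|z|=N_p/N_{p+1}$. Choose also consecutive indices $n\le p<n'$ at which both sequences agree. The remainder estimates of orders $n$ and $n'$ give
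$$M_p|z|^p\le|f_p(z)|+|f_p(z)-M_pz^p|\le2CN_p(A|z|)^p.$$
So surjectivity forces $\M$ to define the same classes as the weight sequence $(N_p)$.
\end{rema}

\section{Geometric criteria and examples}\label{sectgeom}

By (\ref{conv}) and Theorem~\ref{main}, the following holds in every simply connected domain.
\begin{itemize}
\item[(N)] If $\Bo$ is onto, then $\Gamma_a^*=O(1+\nu(x))$ for some $a$.
\item[(S)] If there is $c\ge0$ such that for every $b\ge0$ some $a\ge b$ satisfies $\Gamma^*_a\le c\,\nu(x-b)+O(1)$, then $\Bo$ is onto.
\end{itemize}
For (S), observe that $c\,\nu(x-b)\le\varphi(x-b+c)-\varphi(x-a)$. The same statements hold for optimal flat functions, with $\Gamma_a$ in place of $\Gamma_a^*$.

Let $\theta:\R\to(0,\infty)$ be a monotone $C^1$ function, constant near $-\infty$, with $\theta'$ bounded and $\int\theta'^2/\theta<\infty$. We put
$$G_\theta=\{|y|<\tfrac\pi2\theta(x)\},\qquad\Theta(x)=\int_0^x\frac{ds}{\theta(s)},\qquad\lambda(x,t)=\theta(t)e^{-|\Theta(x)-\Theta(t)|}.$$

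\begin{theo}\label{strip}
Let $\M$ be a weight sequence. The Borel map is onto in $\Au(G_\theta)$ if, and only if, there exist $a\in\R$ and $c>0$ such that
\begin{equation}\label{geo}
\sideset{}{^*}\sum_{j\ge0}\lambda(x,\mu_j+a)\le c\,(1+\nu(x+c)),\qquad x\in\R.
\end{equation}
The domain carries optimal flat functions if, and only if, the same holds without the star. It carries nontrivial flat functions if, and only if, the series converges for some $a$.
\end{theo}

\begin{proof}
Let $X+iY$ map $G_\theta$ conformally onto $\{|Y|<\pi/2\}$, sending the real axis increasingly onto itself. Under our hypotheses on $\theta$, the distortion inequalities of Ahlfors and Warschawski \cite{Ah,Wa} give $X=\Theta(x)+O(1)$ uniformly in $G_\theta$. Hence, for $\xi=t+is$, we have $\rho(\zeta,\xi)\ge|\Theta(x)-\Theta(t)|-C$. If $y=0$ and $|s|\le\frac\pi4\theta(t)$, we also have $\rho(\zeta,\xi)\le|\Theta(x)-\Theta(t)|+C$, because $\delta$ is comparable to $\theta(t)$ on that segment.

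Now $g\ge2e^{-\rho}$ always, and $g\le Ce^{-\rho}$ for $\rho\ge1$. Moreover, $\rho(\zeta,\xi)\ge\frac12\log(1+|\zeta-\xi|/\delta(\xi))$ and $\delta(\xi)\le\frac\pi2\theta(t)$, so $g\le C+\log^+(\theta(t)/|y-s|)$. We integrate in $s$, using this last bound when $|\Theta(x)-\Theta(t)|$ is bounded, and obtain
$$W_t(z)\le C\lambda(x,t)\ \text{ in }G_\theta,\qquad W_t(z)\ge C^{-1}\lambda(x,t)\ \text{ for }y=0.$$
The last assertion of the theorem follows from Theorem~\ref{flat}.(a), and the necessity of (\ref{geo}) from (N).

Assume (\ref{geo}), call its left-hand side $\Lambda_a(x)$, and let $s>0$. If $\theta$ is nonincreasing, then $\lambda(x+s,t+s)\le\lambda(x,t)$. If $\theta$ is nondecreasing, then
$$\frac{\lambda(x+s,t+s)}{\lambda(x,t)}\le\frac{\theta(t+s)}{\theta(t)}\exp\Big|\int_x^{x+s}\frac{1}{\theta}-\int_t^{t+s}\frac1{\theta}\Big|.$$
The right-hand side is bounded and tends to $1$ as $x,t\to+\infty$, since $\inf\theta>0$, $\theta'$ is bounded, and $\theta$ has a limit in $(0,\infty]$. In both cases,
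$$\Lambda_{a+s}(x)\le2\Lambda_a(x-s)+O(1)\le2c\,\nu(x+c-s)+O(1),$$
where only the $O(1)$ depends on $s$. Taking $s$ large, we can apply (S). The proof without the star is identical.
\end{proof}

\begin{exam}
For $\theta\equiv\ga$ we have $\lambda(x,t)=\ga e^{-|x-t|/\ga}$. Convergence of the series is Mandelbrojt's condition $\sum m_j^{-1/\ga}<\infty$, see~\cite{Ma}. Testing (\ref{geo}) at $x=\mu_p-c-|a|-1$ gives the estimate in (\ref{index}), and conversely that estimate with $p=\nu(x)$ gives (\ref{geo}) with $a=0$. So in $\Au(S_\ga)$ the criterion reduces to $\ga<\ga(\M)$, in agreement with~\cite{JSS21}.
\end{exam}

\begin{exam}
Let $m_j=\log^\beta(j+e)$ with $\beta>0$. Then $\ga(\M)=0$, and $\Bo$ is onto in no sector. Let $\theta(x)=e^{-sx}$ for $x\ge1$, with $s>0$, so that near $0$ the domain is the cusp $|\arg z|<\frac\pi2|z|^s$. For $a\ge1$ we have $\Theta(\mu_j+a)=s^{-1}A^s\log^{\beta s}(j+e)+\text{const}$.

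If $\beta s<1$, the series in (\ref{geo}) diverges for every $a$. If $\beta s\ge1$, take $A^s\ge2s$ and put $n=\nu(x-a)$. The terms with $j<n$ are bounded, and the others are $O\big((n+e)^2/(j+e)^2\big)$, so (\ref{geo}) holds. Thus $\Bo$ is injective and not surjective for $\beta s<1$, and it is surjective and not injective for $\beta s\ge1$.

In fact, every weight sequence has a cusp in which $\Bo$ is onto. Choose $\sqrt\theta$ nonincreasing with bounded derivative, and so small that $\Theta(\mu_j+1)-\Theta(\mu_j)\ge2\log(j+2)$ for all $j$. Then (\ref{geo}) holds with $a=1$.
\end{exam}

In the rest of this section $M_p=q^{p^\sigma}$, with $q>1$ and $\sigma>1$, and $\tau=(\sigma-2)/(\sigma-1)$. For large $x$, the points $\mu_j+a$ in $[x/2,2x]$ are spaced at distances comparable to $x^\tau$, and $\nu(x)$ is comparable to $x^{1-\tau}$. The constants of comparison do not depend on $a$.

\begin{exam}\label{gap}
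Let $\theta(x)=x^\alpha$ for $x\ge1$, with $0<\alpha<1$. For $t\in[x/2,2x]$, $\lambda(x,t)$ lies between two expressions of the form $Cx^\alpha\exp(-c|x-t|/x^\alpha)$. The remaining terms of the series add up to $O(1)$. So the complete series is $O(x^\alpha+x^{2\alpha-\tau})$, and this order is attained at the points $x=\mu_j+a$. The starred series is bounded if $\alpha<\tau$, and comparable to $x^{2\alpha-\tau}$ if $\alpha\ge\tau$. By Theorem~\ref{strip},
\begin{align*}
G_\theta\text{ carries optimal flat functions}&\iff\alpha\le\min\Big(\frac12,\frac1{\sigma-1}\Big),\\
\Bo\text{ is onto in }\Au(G_\theta)&\iff\alpha\le\frac12\ \text{ or }\ \alpha<\frac{\sigma-2}{\sigma-1}.
\end{align*}
These conditions agree for $\sigma\le3$, and differ for every $\sigma>3$. The argument for Theorem~\ref{flat} applies at each point to the members of a bounded family, so Theorem~\ref{sector}.(ii) also fails when the first condition does. Hence in that theorem one cannot dispense with the sector containing $G$.
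\end{exam}

For $\sigma\le3$, which includes the $q$-Gevrey case $\sigma=2$, the criterion is purely metric, with no regularity required of the boundary.

\begin{theo}
Let $M_p=q^{p^\sigma}$ with $1<\sigma\le3$, and let $G\subset\{|z|<1\}$ be a simply connected domain. Then $\Bo$ is onto in $\Au(G)$ if, and only if, $\delta(z)=O(\sqrt{1+x})$ in $G$.
\end{theo}

\begin{proof}
Here $\tau\le1/2$ and $\delta\le x$. Suppose $\Bo$ is onto, and let $x$ be large. By Lemma~\ref{green}, $W_t\ge\delta/(2\pi)$ for $|t-x|\le\delta/(2\pi)$. If $\delta$ exceeds a large multiple of $x^\tau$, this interval contains at least $c\delta/x^\tau$ points $\mu_j+a$ besides the omitted one. Then (N) gives $\delta^2/x^\tau=O(x^{1-\tau})$. Otherwise $\delta=O(x^\tau)$. In both cases $\delta=O(\sqrt x)$.

Conversely, put $R=\sqrt{1+x}$ and $r=|\zeta-\xi|/R$. At arc length $s$ along any path starting at $\zeta$ we have $\delta\le C\sqrt{R^2+s}$, so $\rho(\zeta,\xi)\ge cr/\sqrt{1+r}$. It follows that $g\le C(1+\log^+(1/r))e^{-c\sqrt r}$ and, after integration,
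$$W_t(z)\le CR\exp\big(-c\sqrt{|t-x|/R}\big).$$
Fix $a\ge b$. For large $x$, the terms of $\Gamma_a$ with $\mu_j+a\in[x/2,2x]$ add up to at most $CR(1+R/x^\tau)$. This is at most $C'\nu(x-b)$, with $C'$ independent of $a$ and $b$. The other terms add up to $O(1)$, and $\Gamma_a$ is bounded when $x$ is. So (S) applies.
\end{proof}

\begin{rema}
The proof of (i)$\implies$(iii) in Theorem~\ref{main} is valid in every domain with a Green function. The converse uses simple connectivity in an essential way: deleting a closed set of zero length and positive capacity changes the Green function, but not the bounded holomorphic functions. For multiply connected sets, and for non-uniform asymptotics, our characterization is Theorem~\ref{sector}, which requires $\arg z$ to be bounded. We do not know its correct form without that assumption. Example~\ref{gap} shows that it cannot remain unchanged.
\end{rema}

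\end{document}
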